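\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Met}{\on{Met}}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\Dens}{\on{Dens}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\vol}{\on{vol}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ph}{\varphi}
\newcommand{\GWE}{G^{\on{WE}}}
\newcommand{\GWFR}{G^{\on{WFR}}}

\begin{document}

\title[The Wasserstein--Ebin Submersions]{The Wasserstein--Ebin Submersions: A Short Proof from Two Pointwise Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Michor and Vialard proved that the volume map is a Riemannian submersion from their Wasserstein--Ebin metric onto the Wasserstein--Fisher--Rao metric. They also placed it in a commutative diagram of nine Riemannian submersions, which contains an analogue of Otto's construction. We give a short, self-contained proof of these results. The theorem on the volume map follows from one application of the Cauchy--Schwarz inequality. The rest of the diagram needs in addition only the triangle inequality and a change of variables. As a complement, we show that horizontal lifts exist in the smooth category.
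\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
Otto~\cite{Otto} described the Wasserstein metric as a Riemannian quotient of the $L^2$-metric on the diffeomorphism group. If mass may also be created and destroyed, one obtains the Wasserstein--Fisher--Rao metric~\cite{CPSV,KMV,LMS}, which is in the same way a quotient of a metric on the automorphism group of a cone; see Gallou\"et and Vialard~\cite{GV}.

Bauer, Michor and Vialard~\cite{BMV} recently carried this theory over from densities to Riemannian metrics. Their Wasserstein--Ebin metric charges an $L^2$ cost for transport and uses the Ebin metric~\cite{Ebin} for the source term. Their main theorem states that $g\mapsto\vol(g)$ is a Riemannian submersion onto the Wasserstein--Fisher--Rao metric \cite[Theorem~5.6]{BMV}. They go on to prove an analogue of Otto's theorem \cite[Theorem~5.9]{BMV} and to assemble both results in a commutative diagram \cite[Theorem~5.11]{BMV}.

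\subsection{Contributions}
We give shorter proofs of all three statements, cf.\ Theorems~\ref{thm:vol}, \ref{thm:otto} and~\ref{thm:diagram}. The idea is never to compute with the transport field. Each step either leaves that field untouched, and is then a statement about a single $d\times d$ matrix, or restates the definition of a metric. The matrix statements are
\[
(\tr A)^2\le d\,|A|^2\qquad\text{and}\qquad |A+A^{T}|\le 2|A|,
\]
together with their cases of equality. The first one alone proves the main theorem.

The only earlier proof we know is the one in~\cite{BMV}. It carries out four separate orthogonality computations, one for each of four arrows. It also uses a lemma on Lie derivatives along time-dependent vector fields, a cancellation lemma for submersions, and the submersion theorem of~\cite{GV}. We need none of these, and we recover the last one along the way. Most of the saving is in Theorems~\ref{thm:otto} and~\ref{thm:diagram}. For the volume map the original argument is already elementary and rests on equivalent linear algebra. There we dispense with the splitting of the source term and with the resulting minimization in three unknowns.

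Section~\ref{sec:lifts} adds a fact that is not needed for these theorems: all the infima involved are attained by smooth fields.

\subsection{Relation to Earlier Work}
The three theorems, including the spaces and maps of the diagram, are due to~\cite{BMV}, and our treatment of the map $\pi_5$ condenses the change of variables made there. Metrics that minimize over transport and source terms go back to the metamorphoses of Trouv\'e and Younes~\cite{TY}. Without transport, it is classical that the Ebin metric descends to densities; see~\cite{FG} and \cite[Section~4.1]{CR}. Our first inequality is the pointwise form of that fact, and the second is the pointwise form of the familiar submersion $GL(d)\to GL(d)/O(d)$. For related models of vector and matrix transport, Khesin and Modin~\cite{KM} obtain Riemannian submersions by another method, computing horizontal distributions from momentum maps.

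\subsection{Structure of the Article}
Section~\ref{sec:background} contains the definitions, Section~\ref{sec:proofs} the three theorems and their proofs, and Section~\ref{sec:lifts} the complement on horizontal lifts.

\section{Background}\label{sec:background}

\subsection*{Spaces and Notation}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $d\ge1$, let $\rho_0=\vol(g_0)$, and fix $\Lambda\ge0$. All objects on $M$ are smooth. We write $\Met(M)$, $\Dens(M)$ and $\Diff(M)$ for the spaces of Riemannian metrics, positive densities and diffeomorphisms. Restricting to orientation preserving diffeomorphisms changes nothing below.

Vectors and endomorphisms are measured with $g_0$, so that $|v|^2=g_0(v,v)$ and $|A|^2=\tr(g_0Ag_0^{-1}A^T)$. Symmetric two-tensors are measured with the variable metric $g$:
\[
\langle h,k\rangle_g=\tr(g^{-1}hg^{-1}k),\qquad |h|_g^2=\langle h,h\rangle_g,\qquad\text{so that } |g|_g^2=d .
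\]
For a metric $G$ we abbreviate $G(\xi,\xi)$ to $G(\xi)$.

\subsection*{The Two Transport Metrics}
\begin{defn}[Wasserstein--Ebin and Wasserstein--Fisher--Rao metrics]
For $\delta g\in T_g\Met(M)$ and $\delta\rho\in T_\rho\Dens(M)$ set
\begin{align}
\GWE_g(\delta g)&=\inf\Big\{\int_M\big(|v|^2+\tfrac{d\Lambda}{4}|h|_g^2\big)\vol(g)\;:\;-\Lie_vg+h=\delta g\Big\},\label{eq:WE}\\
\GWFR_\rho(\delta\rho)&=\inf\Big\{\int_M\big(|v|^2+\Lambda f^2\big)\rho\;:\;-\Lie_v\rho+f\rho=\delta\rho\Big\},\label{eq:WFR}
\end{align}
where $v$ ranges over vector fields, $h$ over symmetric two-tensors and $f$ over functions.
\end{defn}

\subsection*{Riemannian Submersions}
We use the same notion as~\cite{BMV}.
\begin{defn}[Riemannian submersion]
A smooth surjection $\pi:(\mathcal M,G)\to(\mathcal N,H)$ is a Riemannian submersion if
\begin{equation}\label{eq:sub}
H_{\pi(x)}(\eta)=\inf\{G_x(\xi):T_x\pi.\xi=\eta\}\qquad\text{for all }x\in\mathcal M,\ \eta\in T_{\pi(x)}\mathcal N .
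\end{equation}
\end{defn}
Since $\inf\emptyset=\infty$, this includes the surjectivity of $T_x\pi$. A composition of Riemannian submersions is again one, because an iterated infimum is a joint infimum.

\section{Riemannian Submersions for the Wasserstein--Ebin Metric}\label{sec:proofs}

\subsection*{The Volume Map}
We begin with the main theorem.

\begin{thm}[Submersion onto the Wasserstein--Fisher--Rao metric~\cite{BMV}]\label{thm:vol}
The map
\[
\pi_1:(\Met(M),\GWE)\to(\Dens(M),\GWFR),\qquad g\mapsto\vol(g),
\]
is a Riemannian submersion.
\end{thm}

\begin{proof}
The map is onto, since $\vol(u^{2/d}g_0)=u\rho_0$ for every positive function $u$. Let $\rho=\vol(g)$. Differentiating $\sqrt{\det g}$ gives $T_g\pi_1.h=f_h\rho$ with $f_h:=\frac12\langle g,h\rangle_g$. Since $\vol$ commutes with diffeomorphisms, $T_g\pi_1.\Lie_vg=\Lie_v\rho$. Inserting~\eqref{eq:WE} therefore yields
\begin{equation}\label{eq:joint}
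\inf_{T_g\pi_1.\delta g=\delta\rho}\GWE_g(\delta g)
=\inf\Big\{\int_M\big(|v|^2+\tfrac{d\Lambda}{4}|h|_g^2\big)\rho\;:\;-\Lie_v\rho+f_h\rho=\delta\rho\Big\}.
\end{equation}
By the Cauchy--Schwarz inequality and $|g|_g^2=d$,
\begin{equation}\label{eq:CS}
\tfrac d4|h|_g^2\ge f_h^2,\qquad\text{and for any function $f$ the tensor $h=\tfrac2d fg$ gives equality and $f_h=f$.}
\end{equation}
Hence the right-hand side of~\eqref{eq:joint} equals~\eqref{eq:WFR}.
\end{proof}

\begin{rem}[Other costs and $M=\mathbb R^d$]
The proof is unchanged if $\int_M|v|^2\rho$ is replaced in both metrics by any nonnegative cost depending only on $v$ and $\rho=\vol(g)$. It also applies on $\mathbb R^d$ with the $H^\infty$ decay conditions of~\cite{BMV}, which are preserved by $u\rho_0\mapsto u^{2/d}g_0$, $h\mapsto f_h$ and $f\mapsto\frac2dfg$.
\end{rem}

\subsection*{The Analogue of Otto's Submersion}
Each vector bundle automorphism of $TM$ is uniquely of the form $T\ph\circ\alpha$, with $\ph\in\Diff(M)$ and $\alpha$ a field of invertible endomorphisms. In the coordinates $(\ph,\alpha)$ the group $\Aut(TM)$ carries the metric
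\begin{equation}\label{eq:Aut}
G^{\Aut(TM)}_{(\ph,\alpha)}(\delta\ph,\delta\alpha)=\int_M\big(|\delta\ph|^2+d\Lambda\,|\alpha^{-1}\delta\alpha|^2\big)\,|\det\alpha|^{-1}\rho_0 .
\end{equation}
We write $\alpha_*g_0=g_0(\alpha^{-1}\cdot,\alpha^{-1}\cdot)$, so that $\vol(\alpha_*g_0)=|\det\alpha|^{-1}\rho_0$.

\begin{thm}[Otto's submersion for Riemannian metrics~\cite{BMV}]\label{thm:otto}
The map
\[
\pi_2:(\Aut(TM),G^{\Aut(TM)})\to(\Met(M),\GWE),\qquad(\ph,\alpha)\mapsto\ph_*\alpha_*g_0,
\]
is a Riemannian submersion.
\end{thm}

\begin{proof}
Equip $\Diff(M)\times\Met(M)$ with
\begin{equation}\label{eq:WxE}
G^{W\times E}_{(\ph,g)}(\delta\ph,h)=\int_M\big(|\delta\ph|^2+\tfrac{d\Lambda}4|h|_g^2\big)\vol(g).
\end{equation}
Then $\pi_2=\pi_5\circ\pi_4$, where $\pi_4(\ph,\alpha)=(\ph,\alpha_*g_0)$ and $\pi_5(\ph,g)=\ph_*g$. Both factors are onto: take the positive square root $\alpha=(g^{-1}g_0)^{1/2}$ for the first and $\ph=\on{id}$ for the second. It remains to check~\eqref{eq:sub} for each.

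\smallskip\noindent\textbf{The map $\pi_4$.}
Let $g=\alpha_*g_0$, $A=\alpha^{-1}\delta\alpha$ and $T\pi_4.(\delta\ph,\delta\alpha)=(\delta\ph,h)$. Differentiating $g(\alpha X,\alpha Y)=g_0(X,Y)$ gives
\[
h(\alpha X,\alpha Y)=-g_0(AX,Y)-g_0(X,AY).
\]
Write $A$ as a matrix in a $g_0$-orthonormal basis $(e_i)$. In the $g$-orthonormal basis $(\alpha e_i)$ the tensor $h$ then has the matrix $-(A+A^T)$. Thus $|h|_g\le2|A|$, with equality if $A$ is symmetric. Every $h$ arises from a symmetric $A$, namely $A=-\frac12g_0^{-1}h(\alpha\cdot,\alpha\cdot)$. Comparing~\eqref{eq:Aut} with~\eqref{eq:WxE} gives~\eqref{eq:sub}.

\smallskip\noindent\textbf{The map $\pi_5$.}
Let $\bar g=\ph_*g$ and make the bijective substitution $v=\delta\ph\circ\ph^{-1}$, $\bar h=\ph_*h$. The vector $\delta\ph$ is the initial velocity of $\on{Fl}^v_t\circ\ph$, where $\on{Fl}^v_t$ is the flow of $v$. The definition of the Lie derivative and a change of variables give, respectively,
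\[
T\pi_5.(\delta\ph,h)=-\Lie_v\bar g+\bar h,\qquad
G^{W\times E}_{(\ph,g)}(\delta\ph,h)=\int_M\big(|v|^2+\tfrac{d\Lambda}4|\bar h|_{\bar g}^2\big)\vol(\bar g).
\]
So~\eqref{eq:sub} for $\pi_5$ is exactly the definition~\eqref{eq:WE}.
\end{proof}

\subsection*{The Commutative Diagram}
The automorphism group $\Aut(\mathcal C(M))$ of the cone over $M$ consists of the pairs $(\ph,\lambda)$ with $\ph\in\Diff(M)$ and $\lambda$ a positive function. We equip this group and $\Diff(M)\times\Dens(M)$ with
\begin{align}
G^{\Aut(\mathcal C(M))}_{(\ph,\lambda)}(\delta\ph,\delta\lambda)&=\int_M\big(\lambda^2|\delta\ph|^2+4\Lambda(\delta\lambda)^2\big)\rho_0,\label{eq:cone}\\
G^{W\times FR}_{(\ph,\rho)}(\delta\ph,f\rho)&=\int_M\big(|\delta\ph|^2+\Lambda f^2\big)\rho.\label{eq:WxFR}
\end{align}

\begin{thm}[The diagram of submersions~\cite{BMV}]\label{thm:diagram}
Let $\pi_1,\pi_2,\pi_4,\pi_5$ be as above, and let
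\begin{gather*}
\pi_0(\ph,\lambda)=\ph_*(\lambda^2\rho_0),\qquad \pi_3(\ph,\alpha)=(\ph,|\det\alpha|^{-1/2}),\\
\pi_6(\ph,g)=(\ph,\vol(g)),\qquad \pi_7(\ph,\rho)=\ph_*\rho,\qquad \pi_8(\ph,\lambda)=(\ph,\lambda^2\rho_0).
\end{gather*}
Then the diagram
\[
\xymatrix@C=2cm@R=1cm{
\big(\Aut(TM),G^{\Aut(TM)}\big)\ar[r]^-{\pi_3}\ar[d]_{\pi_4}
&\big(\Aut(\mathcal C(M)),G^{\Aut(\mathcal C(M))}\big)\ar[d]^{\pi_8}\\
\big(\Diff(M)\times\Met(M),G^{W\times E}\big)\ar[r]^-{\pi_6}\ar[d]_{\pi_5}
&\big(\Diff(M)\times\Dens(M),G^{W\times FR}\big)\ar[d]^{\pi_7}\\
\big(\Met(M),\GWE\big)\ar[r]^-{\pi_1}
&\big(\Dens(M),\GWFR\big)
}
\]
commutes, its columns compose to $\pi_2$ and $\pi_0$, and all of $\pi_0,\dots,\pi_8$ are Riemannian submersions.
\end{thm}

\begin{proof}
The squares commute because $\vol(\alpha_*g_0)=|\det\alpha|^{-1}\rho_0$ and $\vol(\ph_*g)=\ph_*\vol(g)$. The maps $\pi_1,\pi_2,\pi_4,\pi_5$ were treated above.

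\smallskip\noindent\textbf{The map $\pi_6$.}
It is onto since $\pi_1$ is, and $T\pi_6.(\delta\ph,h)=(\delta\ph,f_h\vol(g))$. So~\eqref{eq:sub} follows from~\eqref{eq:CS}.

\smallskip\noindent\textbf{The map $\pi_7$.}
We argue as for $\pi_5$. With $\bar\rho=\ph_*\rho$, $v=\delta\ph\circ\ph^{-1}$ and $\bar f=f\circ\ph^{-1}$, the vector $(\delta\ph,f\rho)$ has image $-\Lie_v\bar\rho+\bar f\bar\rho$ and squared length $\int_M(|v|^2+\Lambda\bar f^2)\bar\rho$. So~\eqref{eq:sub} is the definition~\eqref{eq:WFR}.

\smallskip\noindent\textbf{The remaining maps.}
The map $\pi_8$ is a bijective isometry, as $\rho=\lambda^2\rho_0$ gives $f=2\,\delta\lambda/\lambda$, which turns~\eqref{eq:WxFR} into~\eqref{eq:cone}. Finally, $\pi_0=\pi_7\circ\pi_8$ and $\pi_3=\pi_8^{-1}\circ\pi_6\circ\pi_4$ are compositions of Riemannian submersions.
\end{proof}

\begin{rem}[Normalizations]
Theorems~\ref{thm:vol} and~\ref{thm:otto} have exactly the constants of~\cite{BMV}. Theorem~\ref{thm:diagram} corrects three misprints in the display of \cite[Theorem~5.11]{BMV}, which has $\det\alpha^{-1}$ for $\det\alpha$ in the top arrow, $\Lambda$ for $4\Lambda$ in~\eqref{eq:cone}, and $d\Lambda/4$ for $\Lambda$ in~\eqref{eq:WxFR}. The corrections are forced. Commutativity determines the top arrow. The constraint $-\Lie_v\rho+f\rho=\rho$ implies $\int_Mf\rho=\int_M\rho$, so under it the minimum of $\int_M(|v|^2+cf^2)\rho$ is $c\int_M\rho$. Hence $\pi_7$ and $\pi_0$ satisfy~\eqref{eq:sub} only with the coefficients above. Our names $\pi_2$ and $\pi_3$ follow the proofs in~\cite{BMV}; the two labels are interchanged in the diagram printed there.
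\end{rem}

\section{A Complement: Smooth Horizontal Lifts}\label{sec:lifts}

For weak metrics the infimum in~\eqref{eq:sub} need not be attained, and the proof of \cite[Theorem~5.11]{BMV} cautions that horizontal lifts may exist only in a completion. We show that no completion is needed. The argument uses the following standard fact \cite[Chapter~III, \S5]{LM}: on a closed manifold, a formally self-adjoint elliptic differential operator that is injective on smooth sections is bijective on smooth sections. We apply it to metrics in the manner of Berger and Ebin~\cite{BE}, and to densities as in~\cite{GV}. Below, $\nabla$ is the $g_0$-gradient and $\Lie_v\rho=(\on{div}_\rho v)\rho$.

\begin{prop}[Horizontal lifts]
Let $\Lambda>0$. Then $\GWE$ and $\GWFR$ are positive definite, and each tangent map of $\pi_0,\dots,\pi_8$ restricts to an isometry from the orthogonal complement of its kernel onto its target. For $\pi_1$, the horizontal lift at $g$ of $\delta\rho\in T_\rho\Dens(M)$, $\rho=\vol(g)$, is
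\begin{equation}\label{eq:lift}
\delta g=-\Lie_{\nabla u}g+\frac{2u}{d\Lambda}\,g,\qquad\text{where}\quad\frac u\Lambda-\on{div}_\rho\nabla u=\frac{\delta\rho}\rho .
\end{equation}
\end{prop}

\begin{proof}
Let $Dv=\Lie_vg$, and let $D^*$ be its formal adjoint for the two $L^2$-products in~\eqref{eq:WE}. The symbol $v\mapsto\xi\otimes gv+gv\otimes\xi$ of $D$ is injective for $\xi\neq0$, so the positive operator $1+D^*D$ is elliptic. Hence $(1+D^*D)v=-D^*\delta g$ has a smooth solution. This solution is a critical point of the convex functional $\|v\|^2+\|\delta g+Dv\|^2$, so the infimum~\eqref{eq:WE} is attained.

The operator $\Lambda^{-1}-\on{div}_\rho\nabla$ is elliptic, and it is positive and formally self-adjoint in $L^2(\rho)$. So the equation for $u$ in~\eqref{eq:lift} has a unique smooth solution, and $(v,f)=(\nabla u,u/\Lambda)$ is admissible in~\eqref{eq:WFR}. Every other admissible pair differs from it by some $(w,\on{div}_\rho w)$, and the cross term in the cost is twice
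\[
\int_M\big(du(w)+u\on{div}_\rho w\big)\rho=\int_M\Lie_w(u\rho)=0 .
\]
Thus this pair attains~\eqref{eq:WFR}. Both metrics are positive definite, since only the zero pair has zero cost.

It follows that~\eqref{eq:sub} is attained for $\pi_5$ and $\pi_7$. By~\eqref{eq:joint} and~\eqref{eq:CS} it is attained for $\pi_1$ at the tensor~\eqref{eq:lift}. Section~\ref{sec:proofs} gave explicit minimizers for $\pi_4$ and $\pi_6$, the map $\pi_8$ is an isometry, and attainment passes to compositions. To conclude, note that a vector has least length in its coset modulo the kernel if and only if it is orthogonal to the kernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMV} M.~Bauer, P.~W. Michor and F.-X. Vialard, \emph{The Wasserstein--Ebin metric: a geometric lift of unbalanced optimal transport to the space of Riemannian metrics}, arXiv:2605.27086 (2026).

\bibitem{BE} M.~Berger and D.~Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. \textbf{3} (1969), 379--392.

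\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer and F.-X. Vialard, \emph{An interpolating distance between optimal transport and Fisher--Rao metrics}, Found. Comput. Math. \textbf{18} (2018), 1--44.

\bibitem{CR} B.~Clarke and Y.~A. Rubinstein, \emph{Ricci flow and the metric completion of the space of K\"ahler metrics}, Amer. J. Math. \textbf{135} (2013), 1477--1505.

\bibitem{Ebin} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. XV, Amer. Math. Soc., 1970, 11--40.

\bibitem{FG} D.~S. Freed and D.~Groisser, \emph{The basic geometry of the manifold of Riemannian metrics and of its quotient by the diffeomorphism group}, Michigan Math. J. \textbf{36} (1989), 323--344.

\bibitem{GV} T.~Gallou\"et and F.-X. Vialard, \emph{The Camassa--Holm equation as an incompressible Euler equation: a geometric point of view}, J. Differential Equations \textbf{264} (2018), 4199--4234.

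\bibitem{KM} B.~Khesin and K.~Modin, \emph{Riemannian geometry of vector and matrix optimal transport}, arXiv:2510.02039 (2025).

\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov, \emph{A new optimal transport distance on the space of finite Radon measures}, Adv. Differential Equations \textbf{21} (2016), 1117--1164.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{LMS} M.~Liero, A.~Mielke and G.~Savar\'e, \emph{Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures}, Invent. Math. \textbf{211} (2018), 969--1117.

\bibitem{Otto} F.~Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations \textbf{26} (2001), 101--174.

\bibitem{TY} A.~Trouv\'e and L.~Younes, \emph{Metamorphoses through Lie group action}, Found. Comput. Math. \textbf{5} (2005), 173--198.

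\end{thebibliography}

\end{document}
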